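\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\eps}{\varepsilon}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{frontmatter}
\title{Deciding Diagnosability for Labeled Petri Nets under Weak Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A discrete event system is diagnosable if every fault is eventually revealed by the observations. Under weak fairness, only those executions count that do not neglect an enabled transition forever. For unbounded labeled Petri nets (LPNs), weakly fair diagnosability was known to be decidable under the restriction that no fault is weakly fair. We show that it is decidable, and Ackermann-complete, for all LPNs. No assumption on faults, deadlocks, or infinite unobservable sequences is needed. The proof combines the twin plant with a finite pumping witness for infinite cliques in relations defined by Petri nets. As a corollary, model checking is decidable for formulas that nest reachability and repeated reachability arbitrarily, which extends a theorem of Jan\v{c}ar.
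\end{abstract}
\end{frontmatter}

\section{Introduction}
Fault diagnosis is a basic task in the operation of partially observed systems: an observer who sees only some of the events has to infer that a fault has taken place. A discrete event system for which this inference always succeeds is called \emph{diagnosable}. We study this property for labeled Petri nets (LPNs) whose executions are subject to weak fairness.

Diagnosability was introduced for finite automata by Sampath et al.~\cite{Sampath}. It is usually verified on the \emph{twin plant}, which runs two copies of the system under a common observation~\cite{Jiang}, and this construction has been carried over to unbounded LPNs~\cite{BHSS,Cabasino,YinLafortune}. For concurrent systems, however, the classical definition is too demanding, because one component may run forever while the component that would reveal the fault is never scheduled. Germanos et al.~\cite{GHKS} therefore designate a set of \emph{weakly fair} transitions and consider only the executions that neglect none of them forever. The resulting property is called \emph{WF-diagnosability}. A fault may itself be weakly fair, as for a part that eventually fails unless it is serviced.

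For safe nets with no infinite unobservable sequence, the verification reduces to LTL model checking~\cite{GHKS} and is PSPACE-complete~\cite{BHSS}. B\'erard et al.~\cite{BHSS} extended the definition to unbounded nets. They showed that non-diagnosability is inter-reducible with reachability \emph{provided that no fault is weakly fair}. In this case the property is a linear-time condition on the twin plant, which can be checked by Jan\v{c}ar's theorem on repeated reachability~\cite{Jancar}.

If faults may be weakly fair, the condition becomes a branching one. The fault-free copy need not behave fairly, but it must always be \emph{able} to continue fairly and without faults. To our knowledge, decidability of this general case has remained open since the work of B\'erard et al. We settle it.

First, we prove a result on \emph{infinite cliques}, that is, on infinite sequences in which every element is related to all later ones. We consider a class of relations that contains the reachability relations of Petri nets. For a relation of this class with parameters, the set of parameters that admit an infinite clique is effectively in the class again. The result can therefore be applied repeatedly.

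Then, we apply it twice to show that WF-diagnosability is decidable, and Ackermann-complete, for arbitrary LPNs. The upper bound is new; the lower bound already follows from~\cite{BHSS} and the hardness of reachability~\cite{CO,Leroux21}. We also allow infinite unobservable sequences, which are a known obstacle to twin-plant methods~\cite{GLS}. As a further consequence, we extend Jan\v{c}ar's theorem from comparisons of places with constants to arbitrarily nested formulas.

Our approach comes from the work of Masopust and Yin~\cite{MY} on strong detectability. They use the lemmas of K\"onig and Dickson to turn arbitrarily long ambiguous behaviors of the twin plant into one finite path with a segment that can be pumped, and they express this path in Yen's decidable logic~\cite{Yen}. We follow the same plan with two changes. Pumping an increasing segment may destroy the ability to continue fairly, so we order derivations of markings instead of markings. We then need a decidable formalism that can speak about the vectors by which a derivation can be pumped.

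Several of our tools are known. The expressions of Section~\ref{sec:pre} are a variant of those of Reinhardt~\cite{Reinhardt} and Guttenberg~\cite{Guttenberg}. The order on runs and its pumping properties are due to Jan\v{c}ar~\cite{Jancar} and Leroux~\cite{Leroux11}, and they were extended to zero tests by Bonnet~\cite{Bonnet} and Guttenberg~\cite{Guttenberg}. What we add is that the pumps are themselves definable, uniformly in the derivation, and that a bounded number of them certifies a clique.

Finally, infinite cliques have been studied under the name of Ramsey quantifiers for linear arithmetic~\cite{BGLZ24,DangIbarra} and for automatic structures~\cite{BGLZ22}. As in Bergstr\"a{\ss}er et al.~\cite{BGLZ24}, our cliques are subsequences of arithmetic progressions. These results do not cover Petri nets, whose reachability relations need not be semilinear.

\section{Preliminaries and Definitions}\label{sec:pre}
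We write $\Nat=\{0,1,\ldots\}$ and compare vectors componentwise. Relations are composed from left to right.

A \emph{Petri net} $N=(P,T,Pre,Post)$ has finite sets of places $P$ and transitions $T$, and arc weights $Pre,Post\colon P\times T\to\Nat$. A \emph{marking} is a vector $M\in\Nat^P$. A \emph{step} is a pair $(M,t)$ with $M\ge Pre(\cdot,t)$, and it leads to $M-Pre(\cdot,t)+Post(\cdot,t)$. Consecutive steps form a finite or infinite \emph{firing sequence}, and $M\xrightarrow{*}M'$ denotes reachability. An \emph{LPN} $G=(N,M_0,\Sigma,\ell)$ has in addition an initial marking $M_0$ and a labeling $\ell\colon T\to\Sigma\cup\{\eps\}$. The word $\ell(\sigma)$ is the \emph{observation} of a sequence $\sigma$, and transitions labeled by $\eps$ are \emph{unobservable}.

A quasi-order $\sqsubseteq$ is a \emph{well-quasi-order} (wqo) if every infinite sequence $\delta_0,\delta_1,\ldots$ has indices $i<j$ with $\delta_i\sqsubseteq\delta_j$. Subsets, disjoint unions, and finite products of wqos are wqos. So are the finite words over a wqo, ordered by embedding~\cite{Higman}.

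\begin{lem}\label{lem:ramsey}
Let $\delta_{ij}$, for $i<j$ in $\Nat$, be elements of a wqo. There is an infinite set $I\subseteq\Nat$ such that $\delta_{ij}\sqsubseteq\delta_{ik}$ and $\delta_{ij}\sqsubseteq\delta_{kl}$ for all $i<j<k<l$ in $I$.
\end{lem}
\begin{proof}
By Ramsey's theorem, there is an infinite set $I=\{i_0<i_1<\cdots\}$ on whose quadruples each of the two conditions has a constant truth value. Each of the sequences $(\delta_{i_0i_j})_{j\ge1}$ and $(\delta_{i_{2j}i_{2j+1}})_{j\ge0}$ contains an increasing pair, and hence both values are true.
\end{proof}

An \emph{expression} is built from the set $\Nat$ and singletons $\{c\}$, for $c\in\Nat^n$, by the following operations:
\begin{itemize}
\itemsep0pt
\item union $S\cup S'$ and product $S\times S'$;
\item image $AS=\{Ax\mid x\in S\}$ under a matrix $A$ over $\Nat$;
\item intersection $S\cap\ker B$ for a matrix $B$ over $\mathbb{Z}$;
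\item \emph{monotone closure} $S^{\circledast}$ of $S\subseteq\Nat^n\times\Nat^n$, which is the reflexive and transitive closure of $S+\Delta$, where $\Delta=\{(e,e)\mid e\in\Nat^n\}$.
\end{itemize}
A set is \emph{definable} if it is the value of an expression. Products, kernels, and images express conjunctions, equations, and projections. Hence a formula built from definable sets and linear inequalities by $\land$, $\lor$, and $\exists$ translates into an expression in polynomial time. The reachability relation of a net is definable as
\begin{equation}\label{eq:reach}
\Big(\bigcup_{t\in T}\{(Pre(\cdot,t),Post(\cdot,t))\}\Big)^{\circledast}.
\end{equation}

We use the following result. Consider a finite automaton with counters $1,\ldots,d$ over $\Nat$, in which every transition either adds an integer vector or tests, for some $j$, that the counters $1,\ldots,j$ are all zero. Reachability between two configurations of such a system with \emph{nested zero tests} is decidable~\cite{Reinhardt} in Ackermannian time~\cite{GCL}. The corresponding complexity class is closed under complement and under primitive recursive reductions~\cite{Schmitz}. The next lemma follows by a standard translation (see~\ref{app}).

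\begin{lem}\label{lem:empty}
Emptiness of the value of an expression is decidable in Ackermannian time.
\end{lem}

\section{Infinite Cliques}\label{sec:cliques}
An element of a definable set can be derived in several ways, and each derivation can be pumped by certain vectors. We need the following properties of these vectors.

\begin{defn}
A \emph{pumping system} for $S\subseteq\Nat^n$ consists of a wqo $(\Der,\sqsubseteq)$ of \emph{derivations}, a surjection $\val\colon\Der\to S$, and, for each $\delta\in\Der$, a submonoid $\Pi(\delta)$ of $(\Nat^n,+)$ of \emph{pumps}, such that
\begin{itemize}
\itemsep0pt
\item[(P1)] $\val(\delta)+\Pi(\delta)\subseteq S$;
\item[(P2)] if $\delta\sqsubseteq\delta'$, then $\val(\delta')-\val(\delta)\in\Pi(\delta)$ and $\Pi(\delta)\subseteq\Pi(\delta')$.
\end{itemize}
For $k\ge1$, we put
\[
S^{[k]}=\{(\val(\delta),u_1,\ldots,u_k)\mid\delta\in\Der,\ u_1,\ldots,u_k\in\Pi(\delta)\}.
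\]
\end{defn}

\begin{lem}\label{lem:pump}
The value $S$ of every expression has a pumping system for which an expression for $S^{[k]}$ is computable in time polynomial in $k$ and in the size of the given expression.
\end{lem}
\begin{proof}
We use induction on the expression. A singleton has one derivation, whose only pump is $0$. For $\Nat$, the derivations are the numbers with their usual order, and every number is a pump. For a union we take the disjoint union of the two systems, and for a product we take their product. For $AS$, we apply $A$ to all values and pumps. For $S\cap\ker B$, we keep the derivations with values in $\ker B$ and their pumps that lie in $\ker B$. In each case, (P1) and (P2) are inherited, and the new set $S^{[k]}$ is obtained by applying the same operation to each of the $k+1$ blocks of coordinates.

It remains to treat $C=S^{\circledast}$. The preceding cases give a system for $\hat S=S+\Delta$. Its derivations are pairs $(\delta,e)$ with value $\val(\delta)+(e,e)$ and pumps $\Pi(\delta)+\Delta$. A derivation for $C$ is a tuple
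\[
\rho=(z_0,\ \eta_1\cdots\eta_m,\ z_m),\qquad m\ge0,
\]
where each $\eta_i$ is a derivation for $\hat S$ with $\val(\eta_i)=(z_{i-1},z_i)$. We put $\val(\rho)=(z_0,z_m)$. Given another derivation $\rho'=(z'_0,\eta'_1\cdots\eta'_{m'},z'_{m'})$, let $\rho\sqsubseteq\rho'$ if $\val(\rho)\le\val(\rho')$ and there is a strictly increasing map $f$ with $\eta_i\sqsubseteq\eta'_{f(i)}$ for all $i$. This is a wqo.

For $z\in\Nat^n$, let
\[
C_z=\{(u,v)\in\Nat^n\times\Nat^n\mid(z+u,z+v)\in C\}.
\]
The relation $C$ is reflexive, transitive, and closed under adding elements of $\Delta$. Hence $C_z$ contains $\Delta$, is transitive, and grows with $z$. It is also a monoid: for $(u,v),(u',v')\in C_z$, the relation $C$ leads from $z+u+u'$ to $z+v+u'$ and then to $z+v+v'$. We define
\begin{equation}\label{eq:pumps}
\Pi(\rho)=C_{z_0}\circ\Pi(\eta_1)\circ C_{z_1}\circ\cdots\circ\Pi(\eta_m)\circ C_{z_m}.
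\end{equation}
A composition of monoids is a monoid.

To prove (P1), let $(u,v)\in\Pi(\rho)$. There are vectors $u=b_0,a_1,b_1,\ldots,a_m,b_m,a_{m+1}=v$ such that
\begin{equation}\label{eq:chain}
\begin{aligned}
(b_i,a_{i+1})&\in C_{z_i}&&\text{for }0\le i\le m,\\
(a_i,b_i)&\in\Pi(\eta_i)&&\text{for }1\le i\le m.
\end{aligned}
\end{equation}
Then $(z_i+b_i,z_i+a_{i+1})\in C$ and $(z_{i-1}+a_i,z_i+b_i)\in\hat S$. Therefore $(z_0+u,z_m+v)\in C$.

To prove (P2), let $\rho\sqsubseteq\rho'$ via $f$. Define the vectors $a_i,b_i$ by
\begin{align*}
(a_i,b_i)&=\val(\eta'_{f(i)})-\val(\eta_i)\quad\text{for }1\le i\le m,\\
(b_0,a_{m+1})&=\val(\rho')-\val(\rho).
\end{align*}
Then $(a_i,b_i)\in\Pi(\eta_i)$ by induction. Removing the letters $\eta'_{f(i)}$ cuts $\rho'$ into $m+1$ parts, and part $i$ leads from $z_i+b_i$ to $z_i+a_{i+1}$, for $0\le i\le m$. Thus~\eqref{eq:chain} holds, and $\val(\rho')-\val(\rho)\in\Pi(\rho)$. Moreover, $C_{z_0}\subseteq C_{z'_0}$, $\Pi(\eta_i)\subseteq\Pi(\eta'_{f(i)})$, and $C_{z_i}\subseteq C_{z'_{f(i)}}$. The right-hand sides occur in this order among the factors of $\Pi(\rho')$, and all other factors contain the identity relation $\Delta$. Hence $\Pi(\rho)\subseteq\Pi(\rho')$.

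To define $C^{[k]}$, let $D$ relate $(z,u_1,\ldots,u_k)$ to $(z',v_1,\ldots,v_k)$ if one of the following holds:
\begin{itemize}
\itemsep0pt
\item[(i)] $((z,z'),(u_1,v_1),\ldots,(u_k,v_k))\in\hat S^{[k]}$;
\item[(ii)] $z=z'$ and $(z+u_j,z+v_j)\in C$ for all $j$.
\end{itemize}
The relation $D$ is definable. It is also preserved by adding the same vector to both sides. For (ii), this follows from the same property of $C$. For (i), the pumps of $(\delta,e)$ do not depend on $e$ and are closed under adding $\Delta$. Hence $D^{\circledast}$ is the ordinary reflexive and transitive closure of $D$.

In a $D$-path, the moves of type (i) provide derivations $\eta_1,\ldots,\eta_m$ together with $k$ pumps of each. A possibly empty block of moves of type (ii) at $z_i$ provides $k$ elements of $C_{z_i}$, because $C_{z_i}$ is reflexive and transitive. Conversely, $k$ chains of the form~\eqref{eq:chain} for one derivation give a $D$-path. Thus $C^{[k]}$ equals $D^{\circledast}$ up to a permutation of coordinates.

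Every case uses the expression computed for each operand once and adds a part of polynomial size, which gives the time bound.
\end{proof}

From now on, definable sets carry these pumping systems. For the expression~\eqref{eq:reach}, the derivations are the finite firing sequences together with their first markings, and $\Pi(\eta_i)=\Delta$ for every step $\eta_i$. In this case, the proof of (P1) keeps each transition of $\rho$, and so it shows more:
\begin{itemize}
\item[(P3)] if a firing sequence $\rho$ leads from $z$ to $z'$ and $(u,v)\in\Pi(\rho)$, then some sequence obtained by inserting transitions into $\rho$ leads from $z+u$ to $z'+v$.
\end{itemize}

\begin{defn}
Let $R\subseteq\Nat^q\times\Nat^n\times\Nat^n$ be definable, and let $z\in\Nat^q$. A \emph{clique} of $R$ at $z$ is an infinite sequence $x_0,x_1,\ldots$ of not necessarily distinct vectors with $(z,x_i,x_j)\in R$ for all $i<j$. A \emph{witness} for $R$ at $z$ is a tuple $(a,g_0,\ldots,g_{n+1})$ of vectors of $\Nat^n$ such that, for every $r\in\{0,\ldots,n\}$, some derivation $\delta_r$ has the value $(z,a+g_r,a+g_{r+1})$ and the pumps
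\[
(0,0,g_k),\ \ 0\le k\le n+1,\qquad(0,g_k,g_{k+1}),\ \ 0\le k\le n.
\]
\end{defn}

Being a witness is a conjunction of $n+1$ conditions on $R^{[2n+3]}$. It is therefore definable, by an expression computable in polynomial time.

\begin{thm}\label{thm:clique}
A definable relation $R$ has a clique at $z$ if and only if it has a witness at $z$. More precisely:
\begin{itemize}
\itemsep0pt
\item[(a)] every witness $(a,g_0,\ldots,g_{n+1})$ yields a clique in which $x_0-a$ and all $x_{i+1}-x_i$ belong to the monoid generated by $g_0,\ldots,g_{n+1}$;
\item[(b)] every clique yields a witness with $a=x_i$ and $g_k=x_{j_k}-x_i$ for some indices $i<j_0<\cdots<j_{n+1}$.
\end{itemize}
In particular, the set of all $z$ at which $R$ has a clique is definable, by an expression computable in polynomial time.
\end{thm}
\begin{proof}
($\Leftarrow$) Consider a witness. The spans of $g_0,\ldots,g_r$, for $r=0,\ldots,n+1$, form a chain of $n+2$ subspaces of $\mathbb{Q}^n$, so two consecutive ones coincide. Hence there are $r\le n$, an integer $m\ge1$, and integers $c_0,\ldots,c_r$ with
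\begin{equation}\label{eq:dep}
m\,g_{r+1}-\sum_{k=0}^{r}c_kg_k=0.
\end{equation}
Put $K=1+\max_k|c_k|$ and
\[
y=a+g_r,\qquad v=\sum_{k=0}^{r}g_k,\qquad w=\sum_{k=0}^{r}g_{k+1}.
\]
Then $(0,v,w)\in\Pi(\delta_r)$. For natural numbers $s$ and $t\ge K(s+1)$, we have
\[
(z,y+sv,y+tv)=\val(\delta_r)+s\,(0,v,w)+(0,0,h),
\]
where $h=tv+g_r-g_{r+1}-sw$. Add $s+1$ times the left-hand side of~\eqref{eq:dep} to this formula for $h$. The coefficient of $g_{r+1}$ becomes $(s+1)(m-1)\ge0$. For $k\le r$, the coefficient of $g_k$ is at least $t-s-(s+1)|c_k|>0$. Thus $(0,0,h)\in\Pi(\delta_r)$, and (P1) gives $(z,y+sv,y+tv)\in R$.

Let $s_0=0$ and $s_{i+1}=K(s_i+1)$. The vectors $x_i=y+s_iv$ form a clique as required in (a).

($\Rightarrow$) Consider a clique, and choose derivations $\delta_{ij}$ with $\val(\delta_{ij})=(z,x_i,x_j)$. After passing to a subsequence, we may assume that Lemma~\ref{lem:ramsey} holds with $I=\Nat$. By (P2),
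\begin{align*}
(0,0,x_j-x_1)&\in\Pi(\delta_{01})&&\text{for }j\ge2,\\
(0,x_j-x_1,x_{j+1}-x_2)&\in\Pi(\delta_{12})&&\text{for }j\ge3.
\end{align*}
Put $a=x_1$, $g_k=x_{k+3}-x_1$, and $\delta_r=\delta_{r+3,r+4}$. The value of $\delta_r$ is $(z,a+g_r,a+g_{r+1})$. Since $\delta_{01}\sqsubseteq\delta_r$ and $\delta_{12}\sqsubseteq\delta_r$, all the displayed vectors are pumps of $\delta_r$. They include each $(0,0,g_k)$. The sum
\[
(0,x_{k+3}-x_1,x_{k+4}-x_2)+(0,0,x_2-x_1)
\]
equals $(0,g_k,g_{k+1})$, which is therefore a pump as well. This proves (b).
\end{proof}

A set $E$ of steps of a net is \emph{definable} if $\{M\mid(M,t)\in E\}$ is definable for each transition $t$. Let $\Ev=(E_1,\ldots,E_m)$, with $m\ge1$, be a list of such sets. We write $M\to_{\Ev}M'$ if some firing sequence from $M$ to $M'$ contains $m$ distinct steps that belong, in this order, to $E_1,\ldots,E_m$. This relation is definable and transitive.

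\begin{cor}\label{cor:rec}
The set of markings from which some infinite firing sequence makes infinitely many steps in each of $E_1,\ldots,E_m$ is definable, by an expression computable in polynomial time.
\end{cor}
\begin{proof}
Let $R=\{(z,x,y)\mid z\xrightarrow{*}x\text{ and }x\to_{\Ev}y\}$. A clique at $z$ gives a firing sequence of the required kind. Conversely, such a sequence can be cut into consecutive blocks, each containing steps from $E_1,\ldots,E_m$ in this order. The markings between the blocks form a clique. Theorem~\ref{thm:clique} now applies.
\end{proof}

\section{Weakly Fair Diagnosability}\label{sec:diag}
WF-diagnosability requires that along every fair execution with a fault, the observation eventually excludes all fair executions without a fault. Fix an LPN $G=(N,M_0,\Sigma,\ell)$, a set $F\subseteq T$ of \emph{faults}, and a set $W\subseteq T$ of \emph{weakly fair} transitions. The two sets may intersect.

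A step $(M,t')$ \emph{discharges} $t$ if $t'=t$ or if $M(p)-Pre(p,t')<Pre(p,t)$ for some place $p$. An infinite firing sequence is \emph{fair} if every $t\in W$ is discharged by infinitely many of its steps. A sequence is \emph{faulty} if it contains a transition of $F$, and \emph{fault-free} otherwise.

\begin{defn}[\cite{BHSS,GHKS}]
The LPN $G$ is \emph{WF-diagnosable} if every fair faulty sequence $\sigma$ from $M_0$ has a finite prefix $\sigma'$ such that every fair sequence from $M_0$ whose observation begins with $\ell(\sigma')$ is faulty.
\end{defn}

The upper bound below uses only that the steps discharging $t$ form a definable set. It thus also covers the variant in which a step discharges $t$ if it fires $t$ or if $t$ is disabled in its marking.

To see the effect of fair faults, consider a net with a transition $t_a$, labeled by $a$, that is always enabled, and an unobservable fault $f\in W$ that consumes the only token of a separate place. Every fair sequence is faulty, so the net is WF-diagnosable, although $ft_a^\omega$ and $t_a^\omega$ have the same observation. Now add a transition $t_b$, labeled by $b$, that consumes the same token as $f$. The net is no longer WF-diagnosable, because every prefix of $ft_a^\omega$ is explained by some fair sequence $t_a^kt_bt_a^\omega$. Yet no fair fault-free sequence has the observation $a^\omega$.

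The relevant set is therefore
\[
Y=\{M\mid\text{some fair fault-free sequence starts in }M\}.
\]
It is definable by Corollary~\ref{cor:rec}, applied to the net without its faults. The list of sets consists of the set of all steps and, for each $t\in W$, the set of steps that discharge $t$.

We now construct the twin plant $N_\|$. Its places are those of $P$, those of a disjoint copy $P'$, and two new places $p_f$ and $p_c$. With $\lambda$ denoting the empty sequence, its transitions are
\begin{itemize}
\itemsep0pt
\item $(t,t')$ for $t\in T$ and $t'\in T\setminus F$ with $\ell(t)=\ell(t')\ne\eps$;
\item $(t,\lambda)$ for $t\in T$ with $\ell(t)=\eps$;
\item $(\lambda,t')$ for $t'\in T\setminus F$ with $\ell(t')=\eps$.
\end{itemize}
The first component acts on $P$ and the second on $P'$. Transitions of the last kind are called \emph{hidden}. Every other transition adds a token to $p_c$, and it adds a token to $p_f$ if its first component is a fault. The initial marking $M_{0,\|}$ equals $M_0$ on $P$ and on $P'$, and it is zero elsewhere. The two projections of the finite firing sequences of $N_\|$ from $M_{0,\|}$ are exactly the pairs of finite firing sequences of $G$ that have the same observation and whose second member is fault-free.

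Let $Z$ be the definable set of markings of $N_\|$ whose restriction to $P'$ lies in $Y$. Let the list $\Ev$ consist of
\begin{itemize}
\itemsep0pt
\item the set of non-hidden steps whose marking has a token in $p_f$, and
\item for each $t\in W$, the set of non-hidden steps whose first component discharges $t$ in the marking of $P$.
\end{itemize}
We write $\leadsto$ for $\to_{\Ev}$. These sets put no condition on $P'$. Hence, if $b\ge0$ vanishes outside $P'$, then
\begin{equation}\label{eq:mono}
y\leadsto y'\quad\text{implies}\quad y+b\leadsto y'+b .
\end{equation}

Infinite unobservable sequences cause one more difficulty. The second copy may first produce $k$ tokens unobservably and then spend them on the observation $a^k$. It then explains every prefix of $a^\omega$, but not $a^\omega$ itself, and K\"onig's lemma does not provide a single infinite sequence. We handle this by letting the second copy borrow tokens that it could have produced earlier. For a firing sequence $\pi$ of $N_\|$ from $M_{0,\|}$ to $y$, define the monoid
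\[
Q(\pi)=\{b\mid(0,b)\in\Pi(\pi)\text{ and }b(p_c)=0\}.
\]
For $b\in Q(\pi)$, property (P3) gives a sequence from $M_{0,\|}$ to $y+b$ obtained by inserting transitions into $\pi$. Since $b(p_c)=0$, all inserted transitions are hidden. Thus \emph{this sequence has the same first projection as $\pi$}, and $b$ vanishes outside $P'$.

\begin{thm}\label{thm:char}
The LPN $G$ is not WF-diagnosable if and only if there are a firing sequence $\pi$ of $N_\|$ from $M_{0,\|}$ to a marking $y_0$, markings $y_1,y_2,\ldots\in Z$, and vectors $b_0,b_1,\ldots\in Q(\pi)$ such that
\[
y_k+b_k\leadsto y_{k+1}\qquad\text{for all }k\ge0 .
\]
\end{thm}
\begin{proof}
($\Leftarrow$) Let $\beta_k$ be a firing sequence showing that $y_k+b_k\leadsto y_{k+1}$, and let $\sigma$ be the first projection of $\pi\beta_0\beta_1\cdots$. The vectors $b_k$ vanish outside $P'$, so $\sigma$ is a firing sequence of $G$. By the choice of $\Ev$, it is infinite, faulty, and fair.

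Let $k\ge1$ and $h=b_0+\cdots+b_{k-1}\in Q(\pi)$. Some sequence $\pi'$ with the same first projection as $\pi$ leads from $M_{0,\|}$ to $y_0+h$. By monotonicity, $\pi'\beta_0\cdots\beta_{k-1}$ is a firing sequence that ends in $y_k\in Z$. Its first projection is a prefix of $\sigma$ of length at least $k$. Its second projection is fault-free, has the same observation, and ends in $Y$, so it extends to a fair fault-free sequence. As $k$ is arbitrary, $\sigma$ violates WF-diagnosability.

($\Rightarrow$) Let $\sigma$ be a fair faulty sequence that violates the definition. Write $\sigma=\sigma_0\sigma_1\sigma_2\cdots$, where $\sigma_0$ contains a fault and each later block contains one arbitrary step followed by steps discharging the transitions of $W$, in the order used in $\Ev$.

For every $j$, the word $\ell(\sigma_0\cdots\sigma_j)$ is the observation of a finite prefix of a fair fault-free sequence. All markings along this prefix lie in $Y$. Hence $N_\|$ has a firing sequence $\pi_j$ from $M_{0,\|}$ that has the first projection $\sigma_0\cdots\sigma_j$ and stays in $Z$. For $i<j$, let $\pi_{i,j}$ be the shortest prefix of $\pi_j$ with the first projection $\sigma_0\cdots\sigma_i$. Let $y_{i,j}$ be its last marking, and let $\zeta_{i,j}$ be a derivation of $y_{i,j}$ in the pumping system for $Z$. Then $y_{i,j}(p_c)$ does not depend on $j$, and
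\begin{equation}\label{eq:round}
y_{i,j}\leadsto y_{i',j}\qquad\text{for }i<i'<j .
\end{equation}

Apply Lemma~\ref{lem:ramsey} to the pairs $(\pi_{i,j},\zeta_{i,j})$ with the product order, and let $I=\{i_0<i_1<\cdots\}$ be the resulting set. Denote by $\pi^k$, $\zeta^k$, and $z_k$ the sequence, derivation, and marking with the indices $(i_{2k},i_{2k+1})$. Put
\[
Q_k=Q(\pi^k)\cap\Pi(\zeta^k),\qquad d_k=y_{i_{2k},i_{2k+3}}-z_k .
\]
The first condition of Lemma~\ref{lem:ramsey}, together with (P2) and $d_k(p_c)=0$, gives $d_k\in Q_k$. The second condition, together with (P2), gives $Q_k\subseteq Q_{k+1}$. By~\eqref{eq:round}, we have $z_k+d_k\leadsto z_{k+1}$.

The sets $Q_k-Q_k$ form an increasing chain of subgroups of a finitely generated abelian group, so the chain stabilizes. After discarding finitely many indices $k$, we may assume that it is constant. Then $d_k=b_k-e_k$ for some $b_k,e_k\in Q_0$. Let
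\[
\pi=\pi^0,\qquad y_k=z_k+e_0+\cdots+e_{k-1}.
\]
The sequence $\pi$ ends in $y_0=z_0$, and $b_k\in Q(\pi)$. Since $Q_0\subseteq\Pi(\zeta^k)$, property (P1) gives $y_k\in Z$. Finally, by~\eqref{eq:mono},
\[
y_k+b_k=z_k+d_k+\sum_{i\le k}e_i\ \leadsto\ z_{k+1}+\sum_{i\le k}e_i=y_{k+1}.\qedhere
\]
\end{proof}

The condition of Theorem~\ref{thm:char} involves infinitely many vectors of $Q(\pi)$. Theorem~\ref{thm:clique} replaces them by a bounded number.

\begin{thm}\label{thm:main}
WF-diagnosability is decidable for LPNs, in Ackermannian time.
\end{thm}
\begin{proof}
Let $n$ be the number of places of $N_\|$. For $x=(y,h)\in\Nat^n\times\Nat^n$, we call $h$ the \emph{debt} of $x$. Let $R$ be the definable set of triples $(z,(y,h),(y',h'))$ such that
\[
y\in Z,\quad z+h\leadsto y,\quad h\le h',\quad y+h'-h\leadsto y'.
\]
We claim that $G$ is not WF-diagnosable if and only if the following condition holds:
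\begin{itemize}
\item[($*$)] there are a marking $z$, a witness $(a,g_0,\ldots,g_{2n+1})$ for $R$ at $z$, and a firing sequence $\pi$ from $M_{0,\|}$ to $z$ such that $Q(\pi)$ contains the debts of $a,g_0,\ldots,g_{2n+1}$.
\end{itemize}

Suppose that ($*$) holds. By Theorem~\ref{thm:clique}(a), there is a clique $(y_1,h_1),(y_2,h_2),\ldots$ at $z$ such that $h_1$ and all $h_{k+1}-h_k$ lie in the monoid $Q(\pi)$. Put $y_0=z$, $b_0=h_1$, and $b_k=h_{k+1}-h_k$ for $k\ge1$. By the definition of $R$, these vectors satisfy the condition of Theorem~\ref{thm:char}.

Conversely, let $\pi$, $y_k$, and $b_k$ be as in Theorem~\ref{thm:char}, and put $h_k=b_0+\cdots+b_{k-1}$. By~\eqref{eq:mono} and transitivity, $y_k+h_l-h_k\leadsto y_l$ for all $0\le k<l$. Hence $(y_k,h_k)_{k\ge1}$ is a clique at $z=y_0$. Theorem~\ref{thm:clique}(b) gives a witness whose debts are of the form $h_i$ or $h_j-h_i$ with $i<j$. They are sums of vectors $b_k$, and so they lie in $Q(\pi)$. This proves the claim.

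Let $C$ be the reachability relation of $N_\|$, and let $u_1,\ldots,u_{2n+3}$ be the debts in ($*$). The required sequence $\pi$ exists if and only if all $u_j(p_c)$ are zero and
\[
((M_{0,\|},z),(0,u_1),\ldots,(0,u_{2n+3}))\in C^{[2n+3]}.
\]
Thus ($*$) states that a definable set is nonempty. An expression for this set is obtained by a fixed number of polynomial-time constructions, and Lemma~\ref{lem:empty} completes the proof.
\end{proof}

The bound is optimal. B\'erard et al.~\cite{BHSS} already reduced reachability to non-diagnosability, and we include a short reduction for completeness.

\begin{thm}\label{thm:hard}
Checking WF-diagnosability is Ackermann-hard.
\end{thm}
\begin{proof}
It is Ackermann-hard to decide whether a net $N$ can reach the zero marking from $M_0$~\cite{CO,Leroux21}. Add three places $r$, $s$, and $c$, with one token in $r$ and one in $c$. Label each transition of $N$ by $a$ and give it a self-loop on $r$. Add a transition $t_c$, labeled by $a$, with a self-loop on $c$. The only fault $f$ is unobservable and moves the token from $r$ to $s$. For each place $p$ of $N$, add a transition $t_p$, labeled by $b$, that consumes a token from $p$ and has a self-loop on $s$. Let $W$ consist of the transitions $t_p$.

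If $\alpha$ leads to the zero marking of $N$, then $\alpha ft_c^\omega$ and $\alpha t_c^\omega$ are both fair and have the same observation. The system is then not WF-diagnosable. Otherwise, some place $p$ of $N$ is marked when $f$ fires. Firing only $t_c$ afterwards does not discharge $t_p$, so every fair faulty sequence produces the label $b$. No fault-free sequence does, and the system is WF-diagnosable.
\end{proof}

Weak fairness cannot be replaced by strong fairness, which requires every transition that is enabled infinitely often to fire infinitely often. Indeed, it is undecidable whether a net has an infinite strongly fair sequence~\cite{Carstensen}. Label all its transitions by $a$, and let the net be started by one of two new unobservable transitions, exactly one of which is a fault. The result fails to be diagnosable under strong fairness if and only if such a sequence exists.

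\subsection{Application to Model Checking}
Jan\v{c}ar~\cite{Jancar} showed how to decide whether some execution of a net meets each of several conditions infinitely often, where the conditions on markings compare places with constants. Corollary~\ref{cor:rec} allows these conditions to be temporal formulas themselves.

\begin{defn}
\emph{Recurrence formulas} are given by the grammar
\[
\varphi::=\psi\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\mathsf{EX}\varphi\mid\mathsf{EF}\varphi\mid\mathsf{E}\bigwedge_{j=1}^{m}\mathsf{GF}\varphi_j,
\]
where $\psi$ is a Presburger formula over the places and $m\ge1$. A marking satisfies $\mathsf{EX}\varphi$, respectively $\mathsf{EF}\varphi$, if a marking satisfying $\varphi$ is reachable from it in one step, respectively in any number of steps. It satisfies the last formula if some infinite firing sequence from it visits, for every $j$, markings satisfying $\varphi_j$ infinitely often.
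\end{defn}

For example, $\mathsf{E}(\mathsf{GF}\varphi_1\land\mathsf{GF}\,\mathsf{EF}\varphi_2)$ says that some execution meets $\varphi_1$ infinitely often and never loses the possibility of reaching $\varphi_2$.

\begin{cor}
Model checking Petri nets against recurrence formulas is decidable and Ackermann-complete.
\end{cor}
\begin{proof}
We construct, by induction, an expression for the set of markings satisfying a formula. A Presburger formula defines an effectively semilinear set~\cite{GS}, which is definable. The operators $\land$, $\lor$, $\mathsf{EX}$, and $\mathsf{EF}$ translate into existential positive formulas. For the last operator, we apply Corollary~\ref{cor:rec}, where $E_j$ is the set of steps whose marking satisfies $\varphi_j$. The construction is primitive recursive, so Lemma~\ref{lem:empty} gives the upper bound. The lower bound holds because reachability is expressible.
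\end{proof}

\section{Conclusions}
We showed that WF-diagnosability is Ackermann-complete for arbitrary LPNs. Weakly fair faults and infinite unobservable sequences thus do not raise the complexity above that of the previously solved case. The main tool is a finite witness for infinite cliques in definable relations, which also gives decidability of a branching-time logic with nested reachability and repeated reachability.

Our reduction uses nested zero tests even though the input is an ordinary net. We do not know whether there is an elementary reduction to ordinary Petri net reachability. It would also be interesting to extend Theorem~\ref{thm:clique} to nets with a pushdown store.

\appendix
\section{Emptiness of Expressions}\label{app}
Here we prove Lemma~\ref{lem:empty}. The translation follows the idea of~\cite{Guttenberg,Reinhardt}. For an expression with value $S\subseteq\Nat^n$, we construct a nondeterministic program with $n$ output counters and an ordered list of local counters. The program never decrements or tests an output, and each test checks that an initial segment of the local counters is zero. If the local counters are zero at the start, then every terminating execution leaves them zero. The vectors that such executions add to the outputs are exactly the elements of $S$.

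For $\{c\}$, the program adds $c$. For $\Nat$, it increments the output any number of times. A union is a choice between two programs, and a product runs them one after the other. In both cases, the two programs share their local counters.

In the other cases, we append new blocks of local counters after those of the program for the operand $S$, so that its tests remain valid. To \emph{drain} a block $a$ means to repeatedly decrement some $a_i$ while performing an update that depends on $i$, and then to test all local counters up to and including $a$.

For $AS$, run the program for $S$ with outputs in a new block $a$. Then drain $a$, adding the $i$th column of $A$ to the outputs.

For $S\cap\ker B$, write $B=B^+-B^-$ with matrices over $\Nat$, and use new blocks $a,b^+,b^-$ in this order. Run the program for $S$ with outputs in $a$. Drain $a$, incrementing the $i$th output and adding the $i$th columns of $B^+$ and $B^-$ to $b^+$ and $b^-$, respectively. Then decrement pairs $b^+_j,b^-_j$ together any number of times, and test all local counters.

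For $S^{\circledast}$ with $S\subseteq\Nat^n\times\Nat^n$, use new blocks $a,b,z$ in this order. First add an arbitrary vector both to $z$ and to the first $n$ outputs. Then repeat the following any number of times: run the program for $S$ with outputs in $(a,b)$, drain $a$ while decrementing $z_i$, and drain $b$ while incrementing $z_i$. One repetition replaces $z$ by $z-s+s'$ for some $(s,s')\in S$ with $s\le z$, which is exactly a move of $S+\Delta$. Finally, drain $z$ into the last $n$ outputs.

Deleting the outputs of the whole program leaves a system with nested zero tests of polynomial size. The value of the expression is nonempty if and only if this system can go from its initial state to its final state with all counters zero at both ends. This is decidable in Ackermannian time~\cite{GCL}.

\begin{thebibliography}{99}
\small

\bibitem{BHSS}
B.~B\'erard, S.~Haar, S.~Schmitz, and S.~Schwoon.
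The complexity of diagnosability and opacity verification for Petri nets.
{\em Fundam. Inform.}, 161(4):317--349, 2018.

\bibitem{BGLZ22}
P.~Bergstr\"a{\ss}er, M.~Ganardi, A.~W. Lin, and G.~Zetzsche.
Ramsey quantifiers over automatic structures: Complexity and applications to verification.
In {\em LICS}, 2022.

\bibitem{BGLZ24}
P.~Bergstr\"a{\ss}er, M.~Ganardi, A.~W. Lin, and G.~Zetzsche.
Ramsey quantifiers in linear arithmetics.
{\em Proc. ACM Program. Lang.}, 8(POPL), 2024.

\bibitem{Bonnet}
R.~Bonnet.
The reachability problem for vector addition system with one zero-test.
In {\em MFCS}, 2011.

\bibitem{Cabasino}
M.~P. Cabasino, A.~Giua, S.~Lafortune, and C.~Seatzu.
A new approach for diagnosability analysis of Petri nets using verifier nets.
{\em IEEE Trans. Autom. Control}, 57(12):3104--3117, 2012.

\bibitem{Carstensen}
H.~Carstensen.
Decidability questions for fairness in Petri nets.
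In {\em STACS}, pages 396--407, 1987.

\bibitem{CO}
W.~Czerwi\'nski and {\L}.~Orlikowski.
Reachability in vector addition systems is Ackermann-complete.
In {\em FOCS}, 2021.

\bibitem{DangIbarra}
Z.~Dang and O.~H. Ibarra.
The existence of $\omega$-chains for transitive mixed linear relations and its applications.
{\em Int. J. Found. Comput. Sci.}, 13(6):911--936, 2002.

\bibitem{GHKS}
V.~Germanos, S.~Haar, V.~Khomenko, and S.~Schwoon.
Diagnosability under weak fairness.
{\em ACM Trans. Embed. Comput. Syst.}, 14(4):69, 2015.

\bibitem{GS}
S.~Ginsburg and E.~H. Spanier.
Semigroups, Presburger formulas, and languages.
{\em Pacific J. Math.}, 16(2):285--296, 1966.

\bibitem{GLS}
A.~Giua, S.~Lafortune, and C.~Seatzu.
Divergence properties of labeled Petri nets and their relevance for diagnosability analysis.
{\em IEEE Trans. Autom. Control}, 65(7), 2020.

\bibitem{Guttenberg}
R.~Guttenberg.
Flattability of priority vector addition systems.
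In {\em ICALP}, 2024.

\bibitem{GCL}
R.~Guttenberg, W.~Czerwi\'nski, and S.~Lasota.
Reachability and related problems in vector addition systems with nested zero tests.
In {\em LICS}, pages 581--593, 2025.

\bibitem{Higman}
G.~Higman.
Ordering by divisibility in abstract algebras.
{\em Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem{Jancar}
P.~Jan\v{c}ar.
Decidability of a temporal logic problem for Petri nets.
{\em Theoret. Comput. Sci.}, 74(1):71--93, 1990.

\bibitem{Jiang}
S.~Jiang, Z.~Huang, V.~Chandra, and R.~Kumar.
A polynomial algorithm for testing diagnosability of discrete-event systems.
{\em IEEE Trans. Autom. Control}, 46(8):1318--1321, 2001.

\bibitem{Leroux11}
J.~Leroux.
Vector addition system reachability problem: A short self-contained proof.
In {\em POPL}, pages 307--316, 2011.

\bibitem{Leroux21}
J.~Leroux.
The reachability problem for Petri nets is not primitive recursive.
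In {\em FOCS}, 2021.

\bibitem{MY}
T.~Masopust and X.~Yin.
Deciding detectability for labeled Petri nets.
{\em Automatica}, 104:238--241, 2019.

\bibitem{Reinhardt}
K.~Reinhardt.
Reachability in Petri nets with inhibitor arcs.
{\em Electron. Notes Theor. Comput. Sci.}, 223:239--264, 2008.

\bibitem{Sampath}
M.~Sampath, R.~Sengupta, S.~Lafortune, K.~Sinnamohideen, and D.~Teneketzis.
Diagnosability of discrete-event systems.
{\em IEEE Trans. Autom. Control}, 40(9):1555--1575, 1995.

\bibitem{Schmitz}
S.~Schmitz.
Complexity hierarchies beyond elementary.
{\em ACM Trans. Comput. Theory}, 8(1):3, 2016.

\bibitem{Yen}
H.-C. Yen.
A unified approach for deciding the existence of certain Petri net paths.
{\em Inform. and Comput.}, 96(1):119--137, 1992.

\bibitem{YinLafortune}
X.~Yin and S.~Lafortune.
On the decidability and complexity of diagnosability for labeled Petri nets.
{\em IEEE Trans. Autom. Control}, 62(11):5931--5938, 2017.

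\end{thebibliography}
\end{document}
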